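\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title[Lagrangian isotopy of tori via a finite neck]{Lagrangian isotopy of tori in $\R^4$, $\CP^2$ and $S^2\times S^2$ via a neck of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitroglou Rizell, Goodman and Ivrii proved that each of $\R^4$, $\CP^2$ and the monotone $S^2\times S^2$ contains exactly one Lagrangian isotopy class of tori. We give a shorter proof. The neck around the torus is stretched to a large but finite length, and the symplectic form is then deformed until the torus fibers over an immersed curve. Moduli spaces of punctured curves enter only through a dimension count, and the inflation and monodromy arguments reduce to one formula.
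\end{abstract}

\maketitle

\section{Introduction}

A surface $L$ in a symplectic four-manifold $(X,\omega)$ is \emph{Lagrangian} if $\omega$ vanishes on its tangent planes. Two such surfaces are \emph{Lagrangian isotopic} if they are joined by a smooth path of embedded Lagrangian surfaces. This paper is about the resulting classification of tori.

We consider three manifolds. The first is $\R^4=\C^2$, with coordinates $(z_1,z_2)$ and the form $\omega_0=\nu\oplus\nu$, where $\nu$ is the standard area form on $\C$. The second is $\CP^2$ with the Fubini--Study form $\omega_{\mathrm{FS}}$. The third is $S^2\times S^2$ with the form $\sigma\oplus\sigma$, where $\sigma$ is an area form on $S^2=\C\cup\{\infty\}$.

\subsection{Statement of the results}

We give a new proof of the main theorem of \cite{DGI}.

\begin{mainthm}[Dimitroglou Rizell--Goodman--Ivrii]\label{thm:main}
In each of $(\R^4,\omega_0)$, $(\CP^2,\omega_{\mathrm{FS}})$ and $(S^2\times S^2,\sigma\oplus\sigma)$, all Lagrangian tori are Lagrangian isotopic to one another.
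\end{mainthm}

The two closed cases reduce to that of $\R^4$. There we keep the torus $L$ fixed and move the symplectic form, using the following notions.
\begin{itemize}
\item An \emph{$L$-deformation} is a piecewise smooth path $\omega_t$ of symplectic forms on $\R^4$, for all of which $L$ is Lagrangian, and which outside a fixed compact set equal $a_t\nu\oplus\nu$ for constants $a_t>0$.
\item A \emph{plane fibration} is a submersion $\pi\colon\R^4\to\C$ which equals $z_1$ outside a compact set and whose fibers are diffeomorphic to $\R^2$. It is \emph{compatible} with $L$ if $L$ has a parametrization by $(s,\theta)\in S^1\times S^1$ in which $\pi(s,\theta)=\gamma(s)$ for an immersed closed curve $\gamma$. No condition is imposed on the self-intersections of $\gamma$.
\item A \emph{flat solid torus} in a symplectic four-manifold $(M,\omega)$ is an embedding $\phi\colon S^1\times D\to M$ with $\phi^*\omega=\nu$. Here $D\subset\C$ is a closed round disk centered at $0$, and $\nu$ is pulled back from $D$.
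\end{itemize}

\begin{mainthm}\label{thm:fibration}
Let $L\subset(\R^4,\omega_0)$ be a Lagrangian torus. There are an $L$-deformation with $a_t\equiv1$ from $\omega_0$ to a form $\omega$, and a plane fibration compatible with $L$ whose fibers are $\omega$-symplectic.
\end{mainthm}

\begin{mainthm}\label{thm:flat}
Let $\omega$ be a symplectic form on $\R^4$ equal to $\omega_0$ outside a compact set. Suppose that an $\omega$-Lagrangian torus $L$ is compatible with a plane fibration with $\omega$-symplectic fibers. Then there is an $L$-deformation from $\omega$ to a form for which $L$ bounds a flat solid torus.
\end{mainthm}

Theorem \ref{thm:main} follows from these two results by Moser's argument, since boundaries of flat solid tori are unique up to Lagrangian isotopy.

\subsection{History of the problem}

Luttinger \cite{Luttinger} found the first obstructions to knotting a Lagrangian torus in $\R^4$, and Eliashberg \cite{Eliashberg} unknotted Lagrangian cylinders by filling them with holomorphic disks. Theorem \ref{thm:main} grew out of the theses of Ivrii \cite{Ivrii} and Goodman \cite{Goodman} and was established in \cite{DGI}. Its analogue for Hamiltonian isotopy is false, by work of Chekanov \cite{Chekanov} and Vianna \cite{Vianna}. See \cite{PS} for a survey.

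The proof in \cite{DGI} stretches the neck around $L$ and builds a solid torus from a circle of finite energy planes in the complement of $L$. For this one classifies the broken spheres and proves that the space of planes is compact. One then parametrizes that space by asymptotic orbits, using automatic transversality \cite{Wendl} and asymptotic intersection numbers \cite{HL}, and smooths the planes near their ends by means of uniform asymptotic estimates. Finally, the monodromy of the solid torus is removed by inflating along a fiber and a section and inserting a Hamiltonian suspension. The same scheme is used for several tori at once in \cite{CDR}.

We keep the beginning and the end of that proof. The set-up in Section \ref{sec:splitting}, the index count in Section \ref{sec:index} and the statement of Lemma \ref{lem:cylinders} come from \cite[Sections 2--4]{DGI}; a similar count appears in \cite{CM18}. Lemma \ref{lem:unique} is due to Ivrii \cite[Theorem 6.1]{DGI}. We prove what we need of these results. Everything in between is replaced by Sections \ref{sec:fibration} and \ref{sec:proofflat}.

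The closest precedent for Section \ref{sec:proofflat} is the work of Cieliebak and Schwingenheuer \cite{CS} on fibered monotone tori, where holonomy is removed by adding an exact form and inflating. Restoring nondegeneracy by a large form from the base is Thurston's trick \cite{Thurston}.

\subsection{Strategy of the proof}

We compactify $\R^4$ to $S^2\times S^2$, stretch the neck around $L$, and follow Gromov's foliation by holomorphic spheres. An index count shows that, near $L$, the leaves converge to parallel straight cylinders in $T^*\TT^2$. This is all we need to know about the limit. From then on we work with one long but finite neck, where the foliation is a smooth fibration.

The convergence controls each leaf, but not the way the leaves vary transversally, so a small perturbation need not make $L$ fibered. We get around this by changing the form. A neighborhood of $L$ is a product of two annuli, and the leaves are local graphs over the first. We shrink the area of the second annulus almost to zero. In the limit \emph{every} graph is symplectic, so the leaves can be straightened by a diffeomorphism on which no estimate is required. This proves Theorem \ref{thm:fibration}.

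A fibered Lagrangian torus bounds a disk in each of its fibers. These disks have equal areas, so they cannot be nested, and hence they sweep out an embedded solid torus. It becomes flat for a form $\omega+K\pi^*\nu-d\beta$, where $\beta$ vanishes on the fibers and $K$ is large. This proves Theorem \ref{thm:flat}.

\section{The splitting construction}\label{sec:splitting}

In Sections \ref{sec:splitting}--\ref{sec:cylinders}, $(X,\omega)$ is $\CP^2$ or $S^2\times S^2$, and $L\subset X$ is a Lagrangian torus. We let $A$ be the class of a line in the first case, and one of $A_1=[S^2\times\pt]$ and $A_2=[\pt\times S^2]$ in the second. Thus $c_1(A)=3$ or $2$ respectively, and $\omega(A)$ is the least positive value of $\omega$ on $H_2(X;\Z)$. We write $D_\infty$ for the line at infinity, respectively for $(S^2\times\{\infty\})\cup(\{\infty\}\times S^2)$.

\subsection{Stretching the neck}

Let $\TT^2=\R^2/2\pi\Z^2$, and give $T^*\TT^2=\TT^2\times\R^2$ the coordinates $(q,p)$ and the form $d\lambda$, where $\lambda=\langle p,dq\rangle$. After rescaling $\omega$, Weinstein's theorem identifies a closed neighborhood $W$ of $L$ with $\{|p|\le4\}$, with $L$ as the zero section. The Reeb flow of $\lambda$ on $S^*\TT^2=\{|p|=1\}$ is the flat geodesic flow. It is Morse--Bott, and no closed geodesic is contractible in $\TT^2$.

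Fix a smooth function $\rho>0$, constant near $0$, with $\rho(r)=r$ for $r\geq2$. On tangent vectors $(\dot q,\dot p)$ put
\[
J_\std(\dot q,\dot p)=\bigl(\dot p/\rho(|p|),\,-\rho(|p|)\,\dot q\bigr).
\]
The same formula with $\rho(r)\equiv r$ defines $J_\cyl$ on $\{p\neq0\}=\R\times S^*\TT^2$, whose $\R$-coordinate is $\log|p|$. Both structures are compatible with $d\lambda$. The structure $J_\cyl$ is cylindrical: it is $\R$-invariant, preserves the contact planes, and sends the $\R$-direction to the Reeb field.

Let $J_\infty$ be a compatible almost complex structure on $X\setminus L$ equal to $J_\cyl$ on $W\setminus L$. For $\tau\geq0$ choose a radial diffeomorphism $\kappa_\tau\colon W\to\{|p|\le4e^\tau\}$ which is the identity for $|p|\le2$ and multiplies $p$ by $e^\tau$ for $|p|\geq3$. Put $J_\tau=\kappa_\tau^*J_\std$ on $W$ and $J_\tau=J_\infty$ elsewhere. This is a compatible almost complex structure on $X$. Let $\kappa_\tau^+$ be the diffeomorphism of $X$ equal to $e^{-\tau}\kappa_\tau$ on $W$ and to the identity elsewhere. It preserves $L$.

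By the \emph{affine case} we mean the following situation. We have $X=S^2\times S^2$, and $W$ is disjoint from $N=(V\times S^2)\cup(S^2\times V)$ for a closed disk $V$ around $\infty$. Moreover, $J_\infty$ is chosen to be the product complex structure on $N$. When we are not in the affine case we set $N=\emptyset$.

\subsection{Results from the literature}

Besides positivity of intersections, we use four general results on holomorphic curves.

\begin{theorem}[{\cite{Gromov}; see also \cite{MS}}]\label{thm:gromov}
Let $J$ be a compatible almost complex structure on $X$. In $\CP^2$, any two points lie on an embedded $J$-holomorphic sphere in class $A$. In $S^2\times S^2$, the $J$-holomorphic spheres in class $A_i$ are the fibers of a smooth fibration over $S^2$. Two spheres in the classes $A_1$ and $A_2$ meet once, transversely and positively.
\end{theorem}

\begin{theorem}[{\cite{Gromov}, \cite{McDuff}, \cite[Section 9.4]{MS}}]\label{thm:divisor}
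Let $\Sigma\subset X$ be an embedded symplectic sphere of degree one in $\CP^2$, or a union of two embedded symplectic spheres in $S^2\times S^2$, in the classes $A_1$ and $A_2$, that meet $\omega$-orthogonally in a single point. Then a symplectomorphism of $X$ takes $\Sigma$ to $D_\infty$.
\end{theorem}

A \emph{punctured sphere} will mean a holomorphic map from a sphere with finitely many (possibly no) punctures, asymptotic at each puncture to a closed Reeb orbit. It is a \emph{plane} if it has one puncture and a \emph{cylinder} if it has two. We call it \emph{top}, \emph{middle} or \emph{bottom} according as its target is $(X\setminus L,J_\infty)$, $(\R\times S^*\TT^2,J_\cyl)$ or $(T^*\TT^2,J_\std)$. A top sphere $v$ compactifies to a surface in $X$ with boundary on $L$, and so has a Maslov index $\mu(v)$. This is even, because $L$ is orientable. We write $\chi(v)$ for the Euler characteristic of the domain.

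\begin{theorem}[\cite{BEHWZ}, \cite{CM05}]\label{thm:compactness}
Let $u_n$ be $J_{\tau_n}$-holomorphic spheres in class $A$, with $\tau_n\to\infty$ and a fixed number of marked points. A subsequence converges to a \emph{building}. This is a finite collection of punctured spheres, its \emph{components}, arranged in a top level, some middle levels and a bottom level, with the following properties.
\begin{enumerate}
\item Components in one level may be joined by nodes. The negative punctures of each level are matched with the positive punctures of the next level down, and matched punctures have the same orbit. Gluing at the nodes and punctures gives a sphere, so the components are the vertices of a tree. A constant component carries at least three nodes or marked points.
\item The compactified top components and the projections to $L$ of the other components form a cycle in class $A$.
\item Each top component is a $C^\infty_{\mathrm{loc}}$-limit, away from nodes and punctures, of reparametrizations of $\kappa^+_{\tau_n}\circ u_n$. Each bottom component is such a limit for $\kappa_{\tau_n}\circ u_n$.
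\item The marked points and their images converge. A marked point with fixed image in $X\setminus W$ ends on a top component, and one whose images stay in $\{|p|\le2\}$ ends on a bottom component.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Bourgeois}, \cite{CM18}, \cite{Wendl}]\label{thm:regular}
Every nonconstant top sphere is a branched cover of a simple one. Let $J_\infty$ be generic in the open set $X\setminus(W\cup N)$. Then the unparametrized simple top spheres that enter this set, with their asymptotic orbits free to vary, form a countable union of manifolds. The dimension at $v$ is
\[
\ind(v)=\mu(v)-\chi(v).
\]
\end{theorem}

This is the Morse--Bott index formula in dimension four, rewritten by \cite[Lemma 2.1]{CM18} using the fact that flat geodesics have Morse index zero. From now on $J_\infty$ is generic, and we use the same formula to define $\ind(v)$ for multiple covers.

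\section{Index computations and the reduction to $\R^4$}\label{sec:index}

\subsection{The index count}

\begin{lemma}\label{lem:index}
There are distinct points $o_1,o_2\in X\setminus W$ with the following property. If a top sphere $v$ with at least one puncture passes through $j\in\{0,1,2\}$ of them, then $\ind(v)\geq2j$. If $v$ is a plane, then $\ind(v)\geq2j+1$.
\end{lemma}

\begin{proof}
By the maximum principle for $\log|p|$, the curve $v$ is not contained in $W$. It is connected and meets $W$, so it enters $X\setminus(W\cup N)$.

Simple curves of index $i$ with $j$ marked points therefore form manifolds of dimension $i+2j$, and $i\geq0$. If $i<2j$, their evaluation maps have images of measure zero in $X^j$. Hence almost every pair $(o_1,o_2)$ gives the first inequality for simple curves.

If $v$ covers a simple curve $v'$ with degree $d$, then $\mu(v)=d\mu(v')$, and $\chi(v)\le d\chi(v')$ by the Riemann--Hurwitz formula. Thus $\ind(v)\geq d\ind(v')\geq\ind(v')$. Finally, the index of a plane is odd.
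\end{proof}

\begin{proposition}\label{prop:count}
Consider a building as in Theorem \ref{thm:compactness}. Assume either that it has $r\le2$ marked points, mapped to $o_1,\dots,o_r$, or that it has one marked point in the bottom level, in which case we put $r=0$. Then it has no nodes. If it has a puncture, then it contains $k\geq2$ planes, all in the top level, and
\begin{equation}\label{eq:count}
2r+k\ \le\ \sum_{v\ \mathrm{top}}\ind(v)\ \le\ 2c_1(A)-2 .
\end{equation}
\end{proposition}

\begin{proof}
A node would divide the building into two cycles whose classes add up to $A$. The area of each cycle is the sum of the areas of its top components. Since $\omega(A)$ is minimal, one cycle has only constant top components. Its other components are then constant too: a highest nonconstant one would have no positive puncture, contrary to the maximum principle. So this cycle is a tree of constant spheres, attached at one node and carrying at most one marked point. This contradicts Theorem \ref{thm:compactness}(1).

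Suppose that there is a puncture. The tree then has at least two ends, and its ends are exactly the planes. A middle or bottom plane would contract a closed geodesic in $\TT^2$. So all planes are top components, and $\chi\le0$ for all middle and bottom components. The left inequality now follows from Lemma \ref{lem:index}.

The Euler characteristics of all the components add up to $2$, so those of the top components add up to at least $2$. By Theorem \ref{thm:compactness}(2), their Maslov indices add up to $2c_1(A)$. This gives the right inequality.
\end{proof}

\subsection{The reduction to $\R^4$}

\begin{proposition}\label{prop:reduction}
The torus $L$ lies in the image of a symplectic embedding $P\to X$, where $P\subset\R^4$ is an open ball or polydisk centered at $0$.
\end{proposition}

\begin{proof}
Let $r=c_1(A)-1$. By Theorem \ref{thm:gromov} there are $J_{\tau_n}$-holomorphic spheres in class $A$ through $o_1,\dots,o_r$, with $\tau_n\to\infty$. For this $r$ the inequality \eqref{eq:count} is impossible. A subsequence therefore converges to a single closed sphere in $X\setminus L$, and its members are eventually disjoint from $L$. In $S^2\times S^2$ we do this for $A_1$ and then, along the subsequence, for $A_2$.

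We obtain a symplectic line, or a pair of symplectic spheres meeting once and positively, disjoint from $L$. In the second case an isotopy of one sphere through symplectic spheres, supported near the intersection point, makes the intersection $\omega$-orthogonal \cite[Lemma 2.3]{Gompf}. Now apply Theorem \ref{thm:divisor}, and recall that $X\setminus D_\infty$ is a ball or a polydisk.
\end{proof}

\section{The limit of the foliation inside $T^*\TT^2$}\label{sec:cylinders}

For $x=(q,p)\in T^*\TT^2$ and a primitive vector $m\in\Z^2$, define the \emph{straight cylinder}
\[
C(x,m)=\{(q+sm,\ p+tm):s,t\in\R\}.
\]
It is an embedded $J_\std$-holomorphic curve, tangent to the constant plane field $E_m$ spanned by $(m,0)$ and $(0,m)$. Two straight cylinders with non-parallel directions have a transverse intersection, because their projections to both $\TT^2$ and $\R^2$ do.

\begin{lemma}\label{lem:cylinders}
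Let $w$ be a bottom cylinder whose core loop represents a primitive class $m\in\Z^2=H_1(\TT^2)$. Then $w$ is an embedding onto a straight cylinder with direction $m$.
\end{lemma}

\begin{proof}
Let $m^\perp\in\Z^2$ be primitive and orthogonal to $m$. On the domain of $w$, the expressions $F=\langle m^\perp,q\rangle$ and $G=\langle m^\perp,p\rangle$ define real-valued functions. Both asymptotic geodesics are parallel to $m$, so $F$ tends to a constant at each puncture. If $j$ is the complex structure of the domain, the Cauchy--Riemann equation gives
\[
dG\circ j=-\rho\,dF .
\]

Suppose that $F$ is not constant. Then it has a nonempty compact regular level set. Let $e\neq0$ be tangent to this level set at a point where the restriction of $G$ is maximal. Then $dG(e)=0$ and $dG(je)=-\rho\,dF(e)=0$. Hence $dG=0$ and $dF=0$ at this point, which contradicts regularity.

So $F$ and $G$ are constant, and $w$ is a proper holomorphic map to a straight cylinder with direction $m$. It has degree one because its core loop is primitive, so it is an isomorphism.
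\end{proof}

Now assume that we are in the affine case. Let $\mathcal F_\tau$ be the foliation of $X$ by $J_\tau$-holomorphic spheres in class $A_2$.

\begin{proposition}\label{prop:limit}
There are a sequence $\tau_n\to\infty$ and a primitive $m\in\Z^2$ with the following property. Suppose that $x_n\to x$ in $\{|p|\le2\}$, for $n$ in some subsequence, and let $u_n$ be the leaf of $\mathcal F_{\tau_n}$ through $x_n$. Then, along a further subsequence and after reparametrization, $\kappa_{\tau_n}\circ u_n$ converges in $C^\infty_{\mathrm{loc}}$ to an embedding onto $C(x,m)$, and the preimages of $x_n$ converge to that of $x$.

In particular, $T\mathcal F_{\tau_n}\to E_m$ uniformly on $\{|p|\le2\}$.
\end{proposition}

\begin{proof}
Start with any $\tau_n\to\infty$ and $x_n\to x$. Mark the point $x_n$ on $u_n$ and pass to a limit building. The marked point lies on a bottom component $w$, so the building has punctures. Since $c_1(A_2)=2$, the inequality \eqref{eq:count} and Lemma \ref{lem:index} show that there are exactly two planes, each of index $1$, and that all other top components have index $0$.

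A tree with two ends is a chain. So all components other than the two planes are cylinders, and in particular $w$ is one. The planes have Maslov index $2$, and the top cylinders have Maslov index $0$. The components on either side of $w$ therefore combine to a disk of Maslov index $2$ with boundary on $L$. Up to sign, this boundary is homologous to the core loop of $w$.

As $D_\infty$ is holomorphic and $A_2\cdot D_\infty=1$, one of these two disks avoids $D_\infty$. In the contractible manifold $X\setminus D_\infty$, the Maslov index of a disk is given by a homomorphism $H_1(L)\to2\Z$ applied to its boundary. Hence the core loop of $w$ is primitive. By Lemma \ref{lem:cylinders}, $w$ is an embedding onto a straight cylinder through $x$.

It remains to fix the direction. Apply the above once, with $x_n$ a fixed point of $L$. Keep only the resulting subsequence of $\tau_n$, and let $m$ be the direction of the limit cylinder. If other leaves converged along a further subsequence to a cylinder with a different direction, the two limits would intersect transversely. Then so would the leaves for large $n$, which cannot happen in a foliation.
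\end{proof}

\section{A compatible fibration: proof of Theorem \ref{thm:fibration}}\label{sec:fibration}

We need one fact from the topology of surfaces.

\begin{lemma}\label{lem:annulus}
Let $Z$ be an open annulus with core circle $c$. Let $c_\theta$, $\theta\in S^1$, be a smooth family of embedded circles isotopic to $c$. Then there is a smooth family of diffeomorphisms $\psi_{\theta,t}$ of $Z$, $t\in[0,1]$, supported in a fixed compact set, with $\psi_{\theta,0}=\mathrm{id}$ and $\psi_{\theta,1}(c)=c_\theta$.
\end{lemma}

\begin{proof}
By isotopy extension with parameters, it suffices to contract the loop $c_\theta$ in the space of unparametrized embedded circles isotopic to $c$. This space is weakly contractible, which is a standard consequence of Smale's theorem \cite{Smale}, \cite{Gramain}. For an explicit contraction, take $Z=\C\setminus\{0\}$ and let $R_\theta$ be the Riemann map onto the interior of $c_\theta$ with $R_\theta(0)=0$ and $R_\theta'(0)>0$. As $t$ goes from $1$ to $0$, the curves $\{R_\theta(t\zeta)/t:|\zeta|=1\}$ deform $c_\theta$ to a round circle about $0$, which can then be rescaled.
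\end{proof}

Let $L\subset\R^4$ be a Lagrangian torus. Theorem \ref{thm:fibration} is invariant under dilations, so we may assume that $L$ has a Weinstein neighborhood $W=\{|p|\le4\}$. Choose an open disk $B\subset\C$ with $W\subset B\times B$, and identify $(B,\nu)$ with $(S^2\setminus\{\infty\},\sigma)$ for a suitable $\sigma$. Then $B\times B=X\setminus D_\infty$, where $X=S^2\times S^2$. This puts us in the affine case. Let $\tau_n$ and $m$ be given by Proposition \ref{prop:limit}.

\subsection{Degenerating the form}

Extend $m$ to a basis $m,m'$ of $\Z^2$. Define coordinates by $q=q_1m+q_2m'$, $p_1=\langle p,m\rangle$ and $p_2=\langle p,m'\rangle$. Then
\[
\omega_0=dp_1\wedge dq_1+dp_2\wedge dq_2\ \text{ on }W,\qquad dq_2|_{E_m}=0 .
\]
Choose $\delta>0$ and compactly supported functions $\eta,g$ on $\R$ with $0\le\eta\le1$ and $g'\le1$, such that $\eta(s)=1$ and $g(s)=s$ for $|s|\le\delta$. Take them so that $\eta(p_1)g(p_2)$ is supported in $\{|p|<2\}$. Put
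\[
f=p_2-\eta(p_1)g(p_2),\qquad \Omega=dp_1\wedge dq_1+df\wedge dq_2,
\]
and extend $\Omega$ by the original symplectic form outside $W$. Since $\partial f/\partial p_2\geq0$, the forms
\[
\omega_t=(1-t)\omega_0+t\Omega,\qquad 0\le t<1,
\]
are symplectic. They all vanish on $L$, and they equal $\omega_0$ outside $\{|p|\le2\}$.

Write the box $Q=\{|p_1|<\delta,\ |p_2|<\delta\}$ as $Y\times Z$, where $Y$ is the $(q_1,p_1)$-annulus and $Z$ is the $(q_2,p_2)$-annulus. Then $L=c_Y\times c_Z$ is the product of the core circles. On $Q$ we have $f=0$, so
\begin{equation}\label{eq:degenerate}
\Omega|_Q=dp_1\wedge dq_1\quad\text{is pulled back from }Y .
\end{equation}

Fix $y_0\in c_Y$. We claim that the foliation $\mathcal F=\mathcal F_{\tau_n}$ has the following properties for large $n$.
\begin{enumerate}
\item[(a)] The form $\Omega$ restricts to an area form on every leaf.
\item[(b)] For every $x\in\{y_0\}\times c_Z$, the leaf through $x$ contains the graph of a smooth map $c_Y\to Z$, and this graph passes through $x$.
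\end{enumerate}

Since $dq_2$ vanishes on $E_m$, the forms $\Omega$ and $\omega_0$ agree on $E_m$. So (a) holds on $\{|p|\le2\}$ by the last sentence of Proposition \ref{prop:limit}. Elsewhere it holds because the leaves are holomorphic.

Suppose that (b) fails for infinitely many $n$, at points $x_n\to x$. By Proposition \ref{prop:limit}, along a subsequence the leaves contain annuli through $x_n$ which converge smoothly to $C(x,m)\cap\{|p|\le1\}$. This limit meets $\{p_1=0\}$ transversely in a circle $c_Y\times\{\pt\}$. For large $n$, the annulus therefore meets $\{p_1=0\}$ in a single curve, $C^1$-close to this circle. That curve is a graph over $c_Y$ and contains $x_n$, a contradiction.

We now fix one such $n$. No further limits will be taken.

\subsection{Straightening the leaves near $D_\infty$}

The sphere $S^2\times\{\infty\}$ is holomorphic, so it meets each leaf once and transversely. Let $\pi\colon X\to S^2$ be the fibration defined by $\mathcal F$, normalized by $\pi(z_1,\infty)=z_1$. The spheres $\{b\}\times S^2$ with $b\in V$ are leaves, so $\pi=z_1$ on $V\times S^2$.

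Choose a disk $V'\subset V$ around $\infty$ so small that $\pi(\cdot,z_2)$ is a diffeomorphism of $S^2$ for all $z_2\in V'$. Over $V'$, the leaf $\pi^{-1}(b)$ is the graph $z_1=g_b(z_2)$ of a holomorphic map. Let $R\colon S^2\to S^2$ be a smooth radial collapse which preserves $V'$, is the identity outside $V'$, equals $\infty$ near $\infty$, and satisfies $R^*\sigma\geq0$.

Replace $\pi$ by $\pi(z_1,R(z_2))$. This is still a fibration by spheres. Over $V'$ its fibers are the graphs of $g_b\circ R$, on which the symplectic form restricts to $(g_b\circ R)^*\sigma+\sigma>0$. Now $\pi=z_1$ near $D_\infty$, and $\pi^{-1}(\infty)=\{\infty\}\times S^2$. So the restriction of $\pi$ to $B\times B$ extends by $z_1$ to a plane fibration $\pi\colon\R^4\to\C$. Nothing has changed on $W$, and the fibers of $\pi$ satisfy (a) and (b).

\subsection{Straightening the leaves near $L$}

By (a) and \eqref{eq:degenerate}, the fibers of $\pi$ are transverse in $Q$ to the slices $\{y\}\times Z$. They thus define a connection on $Q\to Y$. By (b), parallel transport along $c_Y$ of each point of $\{y_0\}\times c_Z$ is defined for a whole turn, after which the point returns to itself. We obtain a smooth loop of embeddings $h_y\colon c_Z\to Z$, $y\in c_Y$, in which $h_{y_0}$ is the inclusion. They satisfy
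\begin{equation}\label{eq:fibered}
\pi\bigl(y,h_y(s)\bigr)=\pi(y_0,s)=:\gamma(s),\qquad y\in c_Y,\ s\in c_Z .
\end{equation}
The curve $\gamma$ is immersed, because $\{y_0\}\times Z$ is transverse to the fibers.

Apply Lemma \ref{lem:annulus} to the circles $h_y(c_Z)$, parametrizing $c_Y$ by $q_1$. Take a compactly supported function $\eta_0\colon(-\delta,\delta)\to[0,1]$ with $\eta_0(0)=1$, and set
\[
\Psi(q_1,p_1,z)=\bigl(q_1,\ p_1,\ \psi_{q_1,\eta_0(p_1)}(z)\bigr),\qquad z\in Z .
\]
This diffeomorphism has compact support in $Q$, and we extend it by the identity. It maps $L$ onto the torus of points $(y,h_y(s))$. By \eqref{eq:fibered}, the plane fibration $\pi\circ\Psi$ is compatible with $L$.

Since $\Psi$ commutes with the projection to $Y$, equation \eqref{eq:degenerate} gives $\Psi^*\Omega=\Omega$. Hence $\Omega$ restricts to an area form on every fiber of $\pi\circ\Psi$. The forms $\omega_t$ differ from $\Omega$ only on a compact set, so the same holds for $\omega_{t_0}$ when $t_0<1$ is close to $1$. The path $\omega_t$, $0\le t\le t_0$, and the fibration $\pi\circ\Psi$ prove Theorem \ref{thm:fibration}. \qed

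\section{Constructing the Lagrangian isotopy}

\subsection{Proof of Theorem \ref{thm:flat}}\label{sec:proofflat}

Let $\pi$ be the plane fibration, and let $\pi(s,\theta)=\gamma(s)$ on $L$. Note that $\pi$ is locally trivial, since it is standard outside a compact set.

\emph{Step 1: an embedded solid torus.} For each $s$, the circle $\{s\}\times S^1\subset L$ bounds a unique closed disk $D_s$ in the plane $\pi^{-1}(\gamma(s))$. These disks form an oriented disk bundle over $S^1$, that is, a solid torus. It is immersed in $\R^4$ because $\gamma$ is an immersion. Since $\omega$ is closed and vanishes on $L$, Stokes' theorem shows that all the $D_s$ have the same area.

Suppose that $D_s$ meets $D_{s'}$ for some $s\neq s'$. Then the two disks lie in the same plane and have disjoint boundaries, so one is contained in the interior of the other. This contradicts the equality of their areas. Hence the solid torus is embedded.

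\emph{Step 2: making it flat.} Let $D\subset\C$ be the round disk with the same area as the $D_s$. By Moser's theorem with a parameter, there is a parametrization $\phi\colon S^1\times D\to\R^4$ of the solid torus which maps each $(\{s\}\times D,\nu)$ symplectically onto $D_s$. The closed form $\phi^*\omega-\nu$ vanishes on these disks. It thus equals $\alpha_s\wedge ds$ for closed one-forms $\alpha_s$ on $D$. Their primitives vanishing at $0$ define a function $H$ on $S^1\times D$ with
\[
\phi^*\omega=\nu+d(H\,ds).
\]

Write $\pi=(\pi_1,\pi_2)$ and $\gamma=(\gamma_1,\gamma_2)$ in real coordinates. Since $\phi$ is an embedding, there are compactly supported functions $b_1,b_2$ on $\R^4$ with $b_i\circ\phi=H\dot\gamma_i/|\dot\gamma|^2$. The one-form $\beta=b_1\,d\pi_1+b_2\,d\pi_2$ satisfies $\phi^*\beta=H\,ds$ and $d\beta\wedge\pi^*\nu=0$. For $K\geq0$ and $t\in[0,1]$ put
\[
\omega_{K,t}=\omega+K\pi^*\nu-t\,d\beta .
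\]
Then
\[
\omega_{K,t}^2=(\omega-t\,d\beta)^2+2K\,\omega\wedge\pi^*\nu .
\]
The form $\omega\wedge\pi^*\nu$ vanishes nowhere, because the fibers are symplectic, and it is positive at infinity. So it is positive everywhere. It follows that $\omega_{K,0}$ is symplectic for all $K\geq0$. As $\beta$ has compact support, there is also a $K_0$ such that $\omega_{K_0,t}$ is symplectic for all $t\in[0,1]$.

Outside a fixed compact set, $\omega_{K,t}=(1+K)\nu\oplus\nu$. Since $\pi\circ\phi$ factors through a curve, we have
\[
\phi^*\omega_{K,t}=(1-t)\,\phi^*\omega+t\,\nu .
\]
This vanishes on $S^1\times\partial D$, so $L$ is Lagrangian throughout. Increasing first $K$ from $0$ to $K_0$ and then $t$ from $0$ to $1$ is therefore an $L$-deformation. At its end $\phi$ is flat. \qed

\subsection{Uniqueness for flat solid tori}

The following is Ivrii's lemma \cite[Theorem 6.1]{DGI}, with essentially the original proof.

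\begin{lemma}\label{lem:unique}
In a connected and simply connected symplectic four-manifold $(M,\omega)$, the boundaries of any two flat solid tori are Lagrangian isotopic.
\end{lemma}

\begin{proof}
Give $T^*S^1\times\C$ the coordinates $(s,p,\zeta)$ and the form $dp\wedge ds+\nu$. Let $k=\{p=0,\ \zeta=0\}$ and $T_r=\{p=0,\ |\zeta|=r\}$. By the coisotropic neighborhood theorem, the two solid tori extend near their cores to symplectic embeddings $\Phi_0,\Phi_1$ of a neighborhood of $k$. The concentric tori in a flat solid torus are Lagrangian. It therefore suffices to connect $\Phi_0(T_r)$ to $\Phi_1(T_r)$ for small $r$.

For $j\in\Z$, the map
\[
\Gamma_j(s,p,\zeta)=\bigl(s,\ p-j|\zeta|^2/2,\ e^{ijs}\zeta\bigr)
\]
is symplectic and fixes $k$ pointwise. The torus $\Gamma_j(T_r)$ is a translate of $T_r$ by $-jr^2/2$ in the $p$-direction. So we are free to replace $\Phi_1$ by $\Phi_1\circ\Gamma_j$.

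By simple connectivity and general position, the two cores are joined by embeddings $k_t\colon S^1\to M$. Call a \emph{framing} of $k_t$ a symplectic bundle isomorphism $T(T^*S^1\times\C)|_k\to k_t^*TM$ sending $\partial_s$ to $\partial_sk_t$. Framings are sections of a principal bundle whose group is the stabilizer of a nonzero vector in $\mathrm{Sp}(4,\R)$. This group retracts onto the circle of rotations of $\zeta$. Hence $d\Phi_0$ extends to framings of all the $k_t$, and the resulting framing of $k_1$ is homotopic to $d(\Phi_1\circ\Gamma_j)$ for some $j$.

By the tubular neighborhood theorem, $\Phi_0$ and $\Phi_1\circ\Gamma_j$ are then joined by smooth embeddings $F_t$ of a neighborhood of $k$ whose differentials along $k$ are framings. Thus $F_t^*\omega$ agrees with the model form at the points of $k$. The relative Moser argument makes $F_t$ symplectic on a smaller neighborhood. It depends smoothly on $t$ and changes nothing at $t=0,1$. For small $r$, the tori $F_t(T_r)$ give the required isotopy.
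\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:unique}, it is enough to show that every Lagrangian torus $L$ is Lagrangian isotopic to the boundary of a flat solid torus.

First let $L\subset\R^4$. Theorems \ref{thm:fibration} and \ref{thm:flat} give an $L$-deformation $\omega_t$, $t\in[0,1]$, from $\omega_0$ to a form $\omega_1$ for which $L$ bounds a flat solid torus $\phi$. After reparametrization the path is smooth. Put $\Lambda_t(z_1,z_2)=(a_t^{-1/2}z_1,z_2)$. The forms $\Lambda_t^*\omega_t$ equal $\omega_0$ outside a fixed compact set, and $H^2_c(\R^4)=0$. Moser's argument, followed by composition with $\Lambda_t$, thus gives an isotopy $\varphi_t$ with $\varphi_0=\mathrm{id}$ and $\varphi_t^*\omega_t=\omega_0$. The tori $\varphi_t^{-1}(L)$ form a Lagrangian isotopy in $(\R^4,\omega_0)$ from $L$ to the boundary of the flat solid torus $\varphi_1^{-1}\circ\phi$.

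Now let $L$ lie in $\CP^2$ or $S^2\times S^2$. By Proposition \ref{prop:reduction}, we may regard $L$ as a torus in a ball or polydisk $P\subset\R^4$, and it suffices to work inside $P$. The tori $\epsilon L$ with $0<\epsilon\le1$ are Lagrangian and lie in $P$. The isotopy and the solid torus constructed above for $L\subset\R^4$ lie in a compact set, so their dilates by a small $\epsilon$ also lie in $P$. After rescaling its disk $D$, a dilated flat solid torus is again flat. Hence $L$ is Lagrangian isotopic in $P$ to the boundary of a flat solid torus. \qed

\end{document}
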